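# Beating the Subtour Elimination Bounds for TSP with Distances One and Two

Claude

*Autonomous unpublished manuscript*

## Abstract

For the traveling salesperson problem (TSP) with distances one and two, the subtour elimination relaxation has integrality gap at least $10/9$ on undirected instances and at least $6/5$ on directed instances. We show that both barriers can be passed in polynomial time. For every $\varepsilon>0$:

- On undirected instances, a constant number of Sherali–Adams rounds gives a linear program of polynomial size with integrality gap at most $11/10+\varepsilon$.
- On directed instances, a deterministic local search algorithm has performance guarantee $61/51+\varepsilon$, where $61/51<6/5$. The best published guarantee is $5/4$ and dates from 2004. The same algorithm approximates the maximum directed path cover within $41/51-\varepsilon$, improving on $3/4$.

Both proofs study a $2$-matching without short cycles after it has been moved toward a reference solution by local steps.

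## 1 Introduction

In the TSP with distances one and two, every edge of a complete graph has cost one or two, and the task is to find a cheapest Hamiltonian cycle. We write $(1,2)$-STSP for the undirected problem and $(1,2)$-ATSP for the directed one. Solving either problem amounts to covering the graph of cost-one edges by few vertex-disjoint paths.

The standard lower bound on the cost of a tour is the subtour elimination relaxation (SER). Mnich and Mömke [11] studied $2$-matchings with few components in its support, with the aim of obtaining better guarantees from linear programming. After adding one cutting plane, they bounded the integrality gap by $5/4$ for $(1,2)$-STSP and by $3/2$ for $(1,2)$-ATSP.

There are limits to this approach. The gap of SER is at least $10/9$ for $(1,2)$-STSP [19] and at least $6/5$ for $(1,2)$-ATSP [11], with or without that cutting plane. We ask whether these limits belong to the problems or only to the relaxation.

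### 1.1 Our Contributions

First, we show that a bounded amount of lifting takes the undirected gap below $10/9$.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $r$ such that level $r$ of the Sherali–Adams hierarchy of SER has integrality gap at most $11/10+\varepsilon$ for $(1,2)$-STSP. This remains true if subtour elimination constraints are imposed only on sets of at most nine vertices, in which case the linear program has polynomial size.*

Second, we give an algorithm for directed instances whose guarantee is better than SER can certify.

**Theorem 2.** *For every $\varepsilon>0$ there is a deterministic polynomial-time algorithm that, given a directed graph, finds vertex-disjoint paths whose number of arcs is at least $41/51-\varepsilon$ times the maximum. Consequently, $(1,2)$-ATSP has a polynomial-time $(61/51+\varepsilon)$-approximation algorithm.*

We do not determine the integrality gap of SER itself. In particular, the conjecture of Qian et al. [15] that it equals $10/9$ for $(1,2)$-STSP is not settled here.

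### 1.2 Overview of Techniques

We work with $2$-matchings that may contain long cycles but no short ones. In the analysis, we move such a $2$-matching toward a reference solution by steps of bounded diameter. After a constant number of rounds, almost every path end is stuck, because the next reference edge would close a short cycle. In undirected graphs this forces ten vertices per path. Each vertex sees only a bounded part of the reference solution during this process, so a Sherali–Adams solution can take the place of a tour. This gives Theorem 1.

In directed graphs the process forces only four vertices per path. To get further, we consider operations that lose one arc but free several places for reference arcs. The operations are the vertices of an auxiliary graph, and the usable reference arcs are its edges. If this graph has noticeably more edges than vertices, there is an improvement that color coding can find.

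We use two families of operations. They avoid short cycles for different reasons. The first follows the order of the optimal solution and gives five vertices per path, but it gains little from long paths. The second gains from a third of the arcs of long paths. A weighted sum of the two inequalities passes the ratio $6/5$.

### 1.3 Related Work

Papadimitriou and Yannakakis [14] obtained the ratio $7/6$ for $(1,2)$-STSP, and Berman and Karpinski [4] obtained $8/7$ by local search; see also [1]. Qian et al. [15] bounded the gap of SER by $5/4$. For $(1,2)$-ATSP, Vishwanathan [18] gave the ratio $17/12$ and the reduction to path covers. Bläser [5] reached $5/4$, and Paluch [13] found a faster algorithm with the same ratio. Ratios below $207/206$ are NP-hard to achieve [9].

The process in Sect. 3 follows Noguchi and Terao [12], who introduced such a process to analyze local search for $2$-matchings without triangles and squares; see also [6]. Our potential function and the treatment of triangles and squares in Lemma 3 are theirs.

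Improvements of logarithmic size arising from graphs with more edges than vertices go back to Berman and Fürer [3]. Sviridenko and Ward [17], Cygan [7], and Fürer and Yu [8] searched for such improvements in set packing by color coding [2]. Lemma 6 is a variant of Cygan's main combinatorial lemma. We prove it by a sampling argument of the kind used for induced subdivisions [10]. Some restriction on the shape of improvements is needed, since searching the full $k$-edge change neighborhood is W[1]-hard [11].

## 2 Preliminaries

### 2.1 Notation

Let $G$ be the graph of cost-one edges, with vertex set $V$ and $n=|V|$. A *$2$-matching* is a set of edges of $G$ in which each vertex has degree at most two. If $G$ is directed, we require in-degree and out-degree at most one, and the degree is their sum.

The components of a $2$-matching $M$ are cycles and paths, where an isolated vertex counts as a path. There are exactly $n-|M|$ paths. A *path cover* is a $2$-matching without cycles. A path cover with $a$ edges extends to a tour of cost at most $2n-a$.

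Fix an integer $L\ge10$. A cycle is *short* if it has fewer than $L$ vertices. An *$L$-cover* is a $2$-matching without short cycles. Deleting one edge from each cycle of an $L$-cover $M$ gives a path cover and loses at most $|M|/L$ edges.

### 2.2 The Lifted Relaxation

For undirected instances we use a variable $x_e\in[0,1]$ for each edge of the complete graph, with the constraints

$$x(\delta(v))=2\quad(v\in V),\qquad x(E(S))\le |S|-1\quad(\emptyset\ne S\subsetneq V,\ |S|\le9).$$

All of these are implied by SER.

A solution at level $r$ of the Sherali–Adams hierarchy [16] is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $r+1$, taken modulo $x_e^2=x_e$. It satisfies $\tilde{\mathbb E}[1]=1$ and $\tilde{\mathbb E}[gJ]\ge0$ for each constraint $g\ge0$ and each product $J$ of at most $r$ factors of the form $x_e$ or $1-x_e$. Its cost is $\sum_e\mathrm{cost}(e)\tilde{\mathbb E}[x_e]$. The relaxation is exact when $r$ is at least the number of variables [16].

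## 3 Moving Toward a Reference Solution

This section applies to both directed and undirected graphs. Let $M$ be an $L$-cover and let $H$ be a $2$-matching, the *reference solution*. Distances are measured in the undirected graph underlying $M\cup H$. This graph has maximum degree four, so the ball $B(v,\rho)$ has at most $4^{\rho+1}$ vertices.

For an $L$-cover $N\subseteq M\cup H$, define

$$\Phi(N)=\sum_{v\in V}\deg_{N\cap H}(v)^2\le4|H|.$$

A *step at $v$* replaces $N$ by an $L$-cover $N'\subseteq M\cup H$ such that

- $|N'|\ge|N|$ and $\Phi(N')>\Phi(N)$, and
- all changed edges have both ends in $B(v,2L)$.

Whether a given change is a step depends only on the edges of $N$ with an end in $B(v,3L)$. The vertex $v$ is *settled* if there is no step at $v$. Note that adding edges of $H$ and deleting only edges outside $H$ always increases $\Phi$.

Put $D=4^{6L+1}$. Starting from $N_0=M$, we run $T$ rounds. In each round, every vertex wakes up independently with probability $1/D$. An unsettled vertex $v$ that is the only awake vertex of $B(v,6L)$ performs its lexicographically first step. Steps of the same round do not interfere with each other. Let $N_t$ be the result after $t$ rounds.

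**Lemma 1.** *For some $t<T$, the expected number of unsettled vertices of $N_t$ is at most $12D|H|/T$.*

*Proof.* In each round, an unsettled vertex performs a step with probability at least $D^{-1}(1-1/D)^{D-1}\ge1/(3D)$. There are at most $4|H|$ steps in total. Average over the rounds. ∎

The next lemma says that only nearby steps are needed to reproduce $N_t$ near a given set.

**Lemma 2.** *Fix the random choices, a round $t\le T$, and a set $X\subseteq V$. There is an $L$-cover $M_X\subseteq M\cup H$ such that*

1. *$|M_X|\ge|M|$, with strict inequality if a step at a vertex of $X$ increased the number of edges during the first $t$ rounds;*
2. *$M_X$ and $N_t$ agree on all edges with an end within distance $L$ of $X$;*
3. *all ends of edges in $M_X\triangle M$ are within distance $5LT$ of $X$.*

*Proof.* Put $a_i=3L+5L(T-i)$. Repeat the first $t$ rounds, but in round $i$ perform only the steps at vertices within distance $a_i$ of $X$.

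We claim that after round $i$ the two runs agree on all edges with an end within distance $a_i-2L$ of $X$. The omitted steps do not change these edges. A retained step of round $i+1$ depends only on edges with an end within distance $a_{i+1}+3L=a_i-2L$ of $X$, so it is a valid step in the new run. The claim follows by induction, and the final $L$-cover has the three properties. ∎

## 4 Integrality Gap Upper Bound for Symmetric $(1,2)$-TSP

We first show that short paths cannot have settled ends, unless reference edges are missing.

**Lemma 3.** *Suppose that $G$ is undirected and $H$ has no cycle with at most nine vertices. Let $Q$ be a path of an $L$-cover $N\subseteq M\cup H$ with at most nine vertices and with settled ends. Then*

$$|V(Q)|+5\sum_{v\in V(Q)}\bigl(2-\deg_H(v)\bigr)\ge10.$$

*Proof.* Write $Q=(p_0,\dots,p_m)$ and let $p_0v\in H\setminus N$.

If $v\notin V(Q)$, add $p_0v$. If $v$ had degree two, also delete an edge at $v$ outside $H$. This is a step. Hence $v\in V(Q)$. In particular, $m=0$ implies $\deg_H(p_0)=0$, and the lemma holds. Assume $m\ge1$.

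If $v=p_m$, then adding $p_0v$ closes a cycle that has an edge outside $H$. Deleting that edge gives a step. So $v=p_j$ with $2\le j<m$.

If $p_{j-1}p_j\notin H$, then replacing it by $p_0p_j$ is a step. Thus $p_{j-1}p_j\in H$, and therefore $p_jp_{j+1}\notin H$.

We claim that if $\deg_H(p_0)=2$, then $v$ can be chosen with $j\ge4$. Suppose not.

- If both $H$-edges at $p_0$ are outside $N$, they lead to $p_2$ and $p_3$. Then $p_2$ has three $H$-edges, which is impossible.
- Otherwise $p_0p_1\in H$. If $j=2$, then $H$ has a triangle. If $j=3$, then $p_1p_2\notin H$ because $H$ has no square. Replacing $p_2p_3$ by $p_0p_3$ then changes $\Phi$ by $3-1>0$, which is a step.

This proves the claim. It gives $|V(Q)|\ge6$ whenever one end has $H$-degree two. So the lemma holds unless both ends have $H$-degree two.

In that case there are edges $p_0p_j$ and $p_mp_i$ in $H\setminus N$ with $j\ge4$ and $i\le m-4\le j$. Add both edges, and delete $p_jp_{j+1}$ and $p_{i-1}p_i$, which are outside $H$. The result is again a path on $V(Q)$. This is a step, a contradiction. ∎

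**Proof of Theorem 1.** We take $r\ge36$, so we may assume $n\ge10$. Let $\tilde{\mathbb E}$ be a solution of cost $n+d$. Let $M$ be an $L$-cover with the maximum number of edges, and let $p=n-|M|$. There is a tour of cost at most $n+p+n/L$, so we have to bound $p$.

*Querying the solution.* Let $J$ be a monomial of degree at most $r-2$. Multiplying the degree equation at $v$ by $J$ and by $Jx_e$ gives

$$\sum_{\{e,f\}\subseteq\delta(v)}\tilde{\mathbb E}[Jx_ex_f]=\tilde{\mathbb E}[J].$$

Multiplying it by $Jx_ex_f$ shows that $\tilde{\mathbb E}[Jx_ex_fx_g]=0$ for three distinct edges at $v$. Multiplying a subtour elimination constraint by $J$ shows that $\tilde{\mathbb E}[J]=0$ if $J$ contains a cycle with at most nine vertices.

Consider a procedure that adaptively *queries* at most $q$ vertices, where each query returns two edges at that vertex. Give each outcome the weight $\tilde{\mathbb E}[J]$, where $J$ is the product of the variables of the returned edges. We take $r\ge4q+2$.

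By the identities above, the weights form a probability distribution. In an outcome of positive probability, the returned edges have maximum degree two and contain no cycle with at most nine vertices. The expectation of a quantity does not depend on which procedure computes it, since we can run two procedures one after the other, in either order.

Let $H$ consist of the returned edges of cost one. For a vertex $v$, explore a ball around $v$ in $M\cup H$ by queries. For a radius depending only on $L$ and $T$, this ball and the random wake-up times determine the entire process of Sect. 3 within distance $10L$ of $v$. Fix $q$ accordingly. We can now take expectations of quantities near $v$, over both the answers and the wake-up times.

No step increases the number of edges in an outcome of positive probability. Otherwise, running the process with the edges returned in that outcome would give an $L$-cover larger than $M$.

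*Counting.* Suppose that each vertex $u$ sends an amount $g(u,v)$ to vertices $v$ within distance $2L$. The exploration around $u$ computes all amounts sent by $u$, and the exploration around $v$ computes all amounts received by $v$. So the expected total sent equals the expected total received. We use this three times.

First, let $g(u,v)$ be the change of $\deg_{N\cap H}(v)^2$ caused by steps at $u$. Each step sends at least one, and each vertex receives at most four. The expected number of steps is thus at most $4n$. As in Lemma 1, for some $t<T$ the expected number of unsettled vertices of $N_t$ is at most $12Dn/T$.

Second, let $g(u,v)$ be the change of $\deg_N(v)$ caused by steps at $u$ during the first $t$ rounds. Each step sends zero in total. So the expected number of path ends in $N_t$ is $2p$, where an isolated vertex counts twice.

Third, give each vertex $v$ a budget of $1+5(2-\deg_H(v))$, plus $10$ if $v$ is unsettled. The expected total budget is at most $n+10d+120Dn/T$. On a path with at most nine vertices, each vertex splits its budget equally between the two ends. On a longer path, the five vertices nearest to an end send it their budgets. By Lemma 3, each end receives at least five. Therefore

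$$10p\le n+10d+120Dn/T.$$

Choosing $L\ge2/\varepsilon$ and then $T\ge24D/\varepsilon$ gives a tour of cost at most $(11/10+\varepsilon)n+d$. ∎

## 5 Finding Narrow Improvements

From now on $G$ is directed and $n\ge2$.

Let $M$ and $M'$ be $L$-covers with $|M'|>|M|$. We call $M'$ a *$b$-narrow improvement* of $M$ if there are distinct vertices $w_1,\dots,w_k$, with $k\le b\log_2n$, such that

1. they include all ends of arcs in $M\triangle M'$, and all vertices reachable from these by at most $L$ arcs of $M'$;
2. every arc of $M\cup M'$ between $w_i$ and $w_j$ satisfies $|i-j|\le b$.

**Lemma 4.** *For fixed $b$ and $L$, if $M$ has a $b$-narrow improvement, then an $L$-cover larger than $M$ can be found in polynomial time.*

*Proof.* The *pattern* of a narrow improvement consists of the arc sets $P$ and $P'$ on $\{1,\dots,k\}$ induced by $M$ and $M'$. It also has labels recording which $w_i$ have an entering arc and which have a leaving arc in $M$. There are $2^{O(bk)}$ possible patterns, a polynomial number.

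A *realization* of a pattern is an injection $\varphi\colon\{1,\dots,k\}\to V$ that respects the labels, maps $P$ into $M$, and maps $P'$ into $G$. We find one by color coding [2]. One can construct $2^{O(k)}\log n$ colorings of $V$ with $k$ colors such that every $k$-set is colorful under one of them. For each coloring, we choose $\varphi(1),\varphi(2),\dots$ by dynamic programming, storing the last $b$ vertices and the set of used colors. This takes polynomial time.

For each pattern that has a realization, we test whether

$$M''=\bigl(M\setminus\varphi(P\setminus P')\bigr)\cup\varphi(P'\setminus P)$$

is a larger $L$-cover. We claim that the test succeeds for every realization of the pattern of a narrow improvement $M'$.

At the tail of an added arc, the leaving arc of $M$ is either absent, by the label, or deleted. The same holds at its head. Thus $M''$ is a $2$-matching with $|M''|=|M'|$.

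A short cycle of $M''$ contains an added arc. Follow $M''$ from the head of this arc. By condition 1 and the labels, this walk is the image of the corresponding walk in $M'$ for $L$ steps, or until both walks end. Since $\varphi$ is injective, $M'$ would have a short cycle as well. ∎

> **Algorithm 1:** Directed path cover, with constants $L$ and $b$.
> **Input:** A directed graph $G$.
> **Output:** A path cover of $G$.
> 1. Set $M:=\emptyset$.
> 2. While the procedure of Lemma 4 finds a larger $L$-cover, replace $M$ by it.
> 3. Delete one arc from each cycle of $M$ and return the result.

There are at most $n$ iterations, so the running time is polynomial. To show that narrow improvements exist, we need two lemmas on multigraphs. Loops are allowed.

Suppose that a ball of radius $\rho$ around $v$ spans more edges than vertices. Take a breadth-first search tree of the ball, two edges outside the tree, and the tree paths from their ends to $v$. We call this subgraph a *bicycle*. It has one more edge than it has vertices, and its degrees are at most nine. Distance from $v$ divides it into at most $\rho+1$ *layers* of at most four vertices each. Every edge lies within a layer or joins consecutive layers.

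**Lemma 5.** *Let $\delta>0$. A nonempty multigraph with $|E|\ge(1+\delta)|V|$ has a nonempty induced subgraph that satisfies the same inequality and in which every ball, of any radius $\rho$, either has at least $(1+\delta)^\rho$ vertices or spans more edges than vertices.*

*Proof.* Take a minimal nonempty induced subgraph satisfying the inequality. By minimality, each set $X$ of its vertices is incident with at least $(1+\delta)|X|$ of its edges.

Let $B_0\subseteq B_1\subseteq\cdots$ be the balls around a vertex, and suppose that $B_\rho$ spans at most $|B_\rho|$ edges. By connectivity, the smaller balls have the same property. All edges incident with $B_j$ are spanned by $B_{j+1}$. Hence $|B_{j+1}|\ge(1+\delta)|B_j|$ for all $j<\rho$. ∎

**Lemma 6.** *For all $\delta>0$ and $\Delta\ge1$ there is a constant $\beta$ with the following property. Let $\Gamma$ be a nonempty multigraph on at most $n$ vertices with $|E(\Gamma)|\ge(1+\delta)|V(\Gamma)|$. Let $\Pi$ be a graph on $V(\Gamma)$ with maximum degree at most $\Delta$. Then $\Gamma$ has a subgraph with more edges than vertices whose vertices can be divided into at most $\beta\log_2n$ layers such that*

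- *each layer has at most $\beta$ vertices, and*
- *vertices adjacent in $\Pi$ lie in the same or consecutive layers.*

*Proof.* Replace $\Gamma$ by the subgraph from Lemma 5. Choose a constant $\rho$ with $\delta(1+\delta)^\rho>8s$, where $s=\Delta(4\rho+2)$.

If some ball of radius $\rho$ spans more edges than vertices, take a bicycle in it and put all its vertices in one layer. So assume that all these balls have at least $(1+\delta)^\rho$ vertices.

Choose a maximal set of *centers* at pairwise distance more than $2\rho$. Their number $z$ is at most $|V(\Gamma)|/(1+\delta)^\rho$. A breadth-first search from all centers gives a spanning forest with $z$ trees of depth at most $2\rho$. We call these trees *cells*. At least $\delta|V(\Gamma)|>8sz$ edges lie outside the forest.

For such an edge $e$, let $P_e$ consist of $e$ and the forest paths from its ends to their centers. Let $Z_e$ be the set of cells that contain a $\Pi$-neighbor of a vertex of $P_e$ but no end of $e$. Then $|Z_e|\le s$.

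Sample each cell independently with probability $\pi=1/(2s)$. Keep $e$ if the cells of its ends are sampled and no cell of $Z_e$ is sampled. This happens with probability at least $\pi^2/2$. The expected number of kept edges therefore exceeds $4sz\pi^2=2\pi z$. Fix an outcome with more than twice as many kept edges as sampled cells.

Apply Lemma 5 with $\delta=1$ to the multigraph of sampled cells and kept edges. It contains a bicycle $\Theta$ with $O(\log n)$ layers. Let $\Gamma'$ be the union of the $P_e$ over all edges $e$ of $\Theta$. Each cell of $\Theta$ contributes a tree with at most $9(2\rho+1)$ vertices. So $\Gamma'$ has one more edge than it has vertices. Put each vertex in the layer of its cell.

Let $x,y\in V(\Gamma')$ be $\Pi$-neighbors in different cells, and choose an edge $e$ of $\Theta$ with $x\in P_e$. The cell of $y$ is sampled, so it is not in $Z_e$. Hence $e$ joins the cells of $x$ and $y$, and their layers differ by at most one. ∎

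## 6 Asymmetric $(1,2)$-TSP

Fix $0<\delta<1$, and put $L=\max\{10,\lceil1/\delta\rceil\}$ and $T=\lceil12D/\delta\rceil$. The constant $b$ will be sufficiently large in terms of $\delta$. Let $M$ be the $L$-cover at the end of line 2 of Algorithm 1. By Lemma 4, it has no $b$-narrow improvement.

Let $H$ be a maximum path cover, with $h$ paths. Number the vertices so that every arc of $H$ has the form $(i,i+1)$. By Lemma 1, we can fix a run of the process and a state $N=N_t$ with at most $\delta|H|$ unsettled vertices.

If some step had increased the size, Lemma 2, applied to the vertex of that step, would give an improvement inside a ball of constant radius. That improvement would be $b$-narrow. Hence $|N|=|M|$, and $N$ has $p=n-|M|$ paths.

### 6.1 Lollipops

Each vertex has an *in-slot* and an *out-slot*. An arc occupies the out-slot of its tail and the in-slot of its head. A slot is *void* if no arc of $H$ occupies it. There are exactly $2h$ void slots.

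The *end slots* of a path are the in-slot of its first vertex and the out-slot of its last vertex. A path of $N$ is *settled* if its first and last vertices are settled.

**Lemma 7.** *Let $Q$ be a settled path with last vertex $v$. If the out-slot of $v$ is not void, then the arc $(v,y)\in H$ leads to a vertex of $Q$ other than the first one, and the subpath from $y$ to $v$ has fewer than $L$ vertices. The symmetric statement holds at the first vertex. If both subpaths exist, they are vertex-disjoint.*

*Proof.* Add $(v,y)$ and delete the arc of $N$ entering $y$, if there is one. The deleted arc is outside $H$. Since this is not a step, it creates a short cycle. So $y$ lies on $Q$, and the subpath from $y$ to $v$ has fewer than $L$ vertices.

If $y$ is the first vertex of $Q$, we can also delete an arc of this cycle outside $H$, and we obtain a step. Hence $y$ is not the first vertex.

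Let $s$ be the first vertex, and suppose that $(x,s)\in H$ and that $y$ is at or before $x$ on $Q$. Add $(v,y)$ and $(x,s)$, and delete the arcs of $Q$ entering $y$ and leaving $x$. Both deleted arcs are outside $H$. The result is a single path on $V(Q)$. As $Q$ has fewer than $2L$ vertices, this is a step at $v$, a contradiction. ∎

We call the subpaths in Lemma 7 *lollipops*. For a lollipop we use the following terms.

- Its *chord* is the arc of $H$ that closes it to a cycle.
- Its *stem* is the arc of $Q$ joining it to the rest of $Q$. The stem is outside $H$.
- Its *key* is the arc of the cycle that enters the smallest vertex of the cycle. The key leads to a smaller vertex, so it belongs to $N\setminus H$.

To *open* a lollipop, add its chord and delete its stem and its key. Its vertices then form a path $(z_0,\dots,z_m)$ whose first vertex is the smallest.

A *quad* is a settled path with four vertices and two lollipops. Each of these lollipops has two vertices, and after opening it consists of just its chord.

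### 6.2 Schemes

An *operation* deletes some arcs of $N\setminus H$ and adds chords, so that the number of arcs drops by exactly one. It *offers* some of the slots of its deleted arcs, but no slot of a chord. All vertices involved must be within distance $2L$ of the tail of one deleted arc, its *anchor*. The simplest operation is a *cut*, which deletes one arc and offers both of its slots.

A *scheme* is a set of operations that delete disjoint sets of arcs and are jointly *safe* in the following sense. If we apply any subset of the operations, and add any arcs of $H$ both of whose slots are offered by applied operations, then the result is an $L$-cover.

Let $c$ be the number of chords plus $|N\cap H|$. The *value* of a scheme is

$$c+\sum_{\text{operations}}\bigl(\text{number of offered slots}-1\bigr).$$

Let $\nu$ be the number of void end slots of settled paths.

**Lemma 8.** *Every scheme has value at most $|H|+2h-\nu+\delta|M|$.*

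*Proof.* Define a multigraph $\Gamma$ whose vertices are the operations. Each arc of $H$ with two offered slots gives an edge between the operations offering them. Let $o$ be the number of offered slots.

End slots are never offered, so at least $o-(2h-\nu)$ offered slots are not void. None of them belongs to one of the arcs counted by $c$. They therefore lie on the other $|H|-c$ arcs of $H$, and

$$|E(\Gamma)|\ge o-(2h-\nu)-(|H|-c).$$

The value is $c+o-|V(\Gamma)|$, and $|V(\Gamma)|\le|M|$. So it suffices to show that $|E(\Gamma)|\le(1+\delta)|V(\Gamma)|$.

Suppose not, and put $R=5LT+3L$. Join two operations in $\Pi$ if their anchors are within distance $2R+1$. Anchors are distinct, so the degrees of $\Pi$ are bounded by a constant. Let $\Gamma'$ be the layered subgraph from Lemma 6.

Apply the operations of $\Gamma'$ to $N$ and add the arcs corresponding to its edges. By safety, this gives an $L$-cover larger than $N$. Let $X$ be the set of ends of the changed arcs. Make the same changes in the $L$-cover $M_X$ of Lemma 2, and call the result $M'$.

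The covers $M_X$ and $N$ agree within distance $L$ of $X$, and any new short cycle would lie there. Hence $M'$ is an $L$-cover, and $|M'|>|M|$.

Let $W$ be the union of the balls of radius $R$ around the anchors of $\Gamma'$. It contains all vertices required by condition 1 of a narrow improvement. Assign each vertex of $W$ to an operation whose ball contains it, and order $W$ by the layers of these operations.

The ends of an arc of $M\cup M'$ inside $W$ are assigned to equal or $\Pi$-adjacent operations. They therefore lie in the same or consecutive layers. Each layer contains at most $\beta4^{R+1}$ vertices of $W$. Thus $M'$ is $b$-narrow for $b\ge2\beta^24^{R+1}$, a contradiction. ∎

### 6.3 The First Scheme

After some operations have been applied, we call the resulting paths *segments*. The first scheme has the following property for every subset of its operations:

$(*)$ If both end slots of a segment are offered, then its first vertex is at most its last vertex.

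This implies safety. Along a new cycle, the vertex numbers would increase on each added arc of $H$ and would not decrease across any segment.

We define the operations for each settled path $Q$ with a lollipop. Let $\mathrm{val}_1(Q)$ be the contribution of $Q$ to the value, including its chords and its arcs in $H$. Whenever we prescribe a cut at an arc of $H$, we omit the cut. That arc contributes one to $c$, which is what the cut would have contributed.

**Case 1: $Q$ has one lollipop.** Open it, and offer both slots of its key and the slot of its stem outside the lollipop. The opened lollipop satisfies $(*)$, and the other segment has only one offered slot. Counting the chord, $\mathrm{val}_1(Q)\ge3$.

**Case 2: $Q$ has two lollipops, and they cover $V(Q)$.** The lollipops share their stem. One operation opens both and offers the four slots of their keys. It deletes three arcs and adds two. With the two chords, this gives a contribution of five. For a quad we stop here.

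Otherwise, one opened lollipop $(z_0,\dots,z_m)$ has $m\ge2$. Add a cut at the last arc $(z_i,z_{i+1})$ of this path that is not the chord.

- If both operations are applied, then $z_0\le z_i$ because $z_0$ is smallest. Also $z_{i+1}\le z_m$, because the remaining segment is a single vertex or the chord.
- If only the cut is applied, each of the two segments has one offered slot.

So $(*)$ holds, and $\mathrm{val}_1(Q)\ge6$.

**Case 3: $Q$ has two lollipops with vertices $t_1,\dots,t_j$ between them, where $j\ge1$.** Use one operation to open each lollipop, offering the two slots of its key. The operation for the final lollipop also offers the out-slot of $t_j$.

- If $j=1$, the operation for the initial lollipop also offers the in-slot of $t_1$.
- If $j\ge2$, add a cut at $(t_{j-1},t_j)$.

Apart from opened lollipops, the only segment that can have two offered slots is the single vertex $t_j$. So $(*)$ holds, and $\mathrm{val}_1(Q)\ge6$.

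All other components have no operations and contribute at least zero.

### 6.4 The Second Scheme

An arc of $N$ is *plain* if it is not in $H$, not on a quad, and not a stem. Plain arcs may lie on cycles and on unsettled paths.

For a plain arc $e$ with tail $x$, let $y$ be the smallest vertex greater than $x$ that is not on a quad. If $y$ exists and the arc of $N$ entering $y$ is plain, call this arc the *successor* of $e$.

Each plain arc has at most one successor and is the successor of at most one arc. After discarding loops, this relation forms disjoint paths and cycles. Hence there is a set $I$ containing at least a third of the plain arcs, in which no arc is the successor of a different arc of $I$.

The second scheme consists of the operation from Case 2 for each quad, and a cut at each arc of $I$.

**Lemma 9.** *The second scheme is safe.*

*Proof.* Consider a new cycle $C$. A quad whose operation is not applied remains a separate path. A quad whose operation is applied retains only arcs of $H$. Since $H$ is acyclic, $C$ has a vertex outside the quads.

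Thus $C$ alternates between subpaths of $N$ outside the quads and paths of added arcs whose internal vertices are on quads. Each path of the second kind is a path of $H$ from the tail of some $e\in I$ to the head of some $f\in I$. Then $f$ is the successor of $e$, and so $f=e$.

Replacing each such path by its arc $e$ turns $C$ into a cycle of $N$ with at most as many vertices. Hence $C$ is not short. ∎

For a component $Q$ that is not a quad, let $\mathrm{val}_2(Q)$ count one for each chord, one for each arc in $H$, and $1/3$ for each plain arc. For a quad, let $\mathrm{val}_2(Q)=5$. The value of the second scheme is at least $\sum_Q\mathrm{val}_2(Q)$.

### 6.5 Combining the Two Schemes

**Proof of Theorem 2.** Let $Q$ be a component of $N$ with $\ell$ vertices. Each lollipop has one chord and one stem. This gives the following lower bounds.

| Component | $\mathrm{val}_1$ | $3\,\mathrm{val}_2$ | $8\,\mathrm{val}_1+3\,\mathrm{val}_2$ |
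|---|---|---|---|
| quad | $5$ | $15$ | $\ell+51$ |
| other path with two lollipops | $6$ | $\ell+3$ | $\ell+51$ |
| path with one lollipop | $3$ | $\ell+1$ | $\ell+51-26$ |
| any other path | $0$ | $\ell-1$ | $\ell+51-52$ |
| cycle | $0$ | $\ell$ | $\ell$ |

By Lemma 7, a settled path has a lollipop at each end slot that is not void. There are at most $\delta|H|$ unsettled paths. Summing the last column and applying Lemma 8 to both schemes, we obtain

$$n+51p-26\nu-52\delta|H|\le11\bigl(|H|+2h-\nu+\delta|M|\bigr).$$

We have $|H|=n-h$ and $\nu\le2h$. Also $|M|\le2|H|$, since deleting one arc from each cycle of $M$ gives a path cover. Therefore

$$51p\le10n+41h+74\delta|H|.$$

It follows that

$$|M|=n-p\ge\Bigl(\frac{41}{51}-2\delta\Bigr)|H|.$$

Line 3 of Algorithm 1 loses at most a $\delta$-fraction of the arcs. So the output has at least $\alpha|H|$ arcs, where $\alpha=41/51-3\delta$. This proves the first statement.

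Now let $\mathrm{Opt}$ be the cost of an optimal tour in an instance of $(1,2)$-ATSP. The cost-one arcs of that tour form a path cover after deleting at most one arc. Hence $|H|\ge2n-\mathrm{Opt}-1$. Taking $\delta$ small enough that $\alpha>0$, and using $\mathrm{Opt}\ge n$, we see that the computed path cover extends to a tour of cost at most

$$2n-\alpha|H|\le2(1-\alpha)n+\alpha\,\mathrm{Opt}+1\le(2-\alpha)\mathrm{Opt}+1.$$

Instances with $n\le1/\delta$ are solved by enumeration. For all others the ratio is at most $61/51+4\delta$. Taking $\delta\le\varepsilon/4$ completes the proof. ∎
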